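\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Cor}{Cor}

\title{A SHORT PROOF OF GAZAKI'S THEOREM ON CH$_{0}$ OF AN ABELIAN VARIETY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}\textbf{Abstract:} For an abelian variety $A$ over an arbitrary
field $k$, Gazaki constructed a filtration of $CH_0(A)$ whose $r$-th graded piece
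agrees with the symmetric Somekawa $K$-group $S_r(k;A)$ once $r!$ is inverted.
We give a proof of about one page. Earlier proofs build the inverse map by
checking it against each defining relation of $S_r(k;A)$. We replace that
construction by a single polynomial identity. We also show that the constant
$r!$ is optimal.
\end{small}
\vspace{12pt}

\section{Introduction}
The groups $K(k;G_1,\dots,G_r)$ of Somekawa \cite{Som} extend the Milnor
$K$-theory of a field $k$ from the multiplicative group to arbitrary semiabelian
varieties $G_i$. Take all the $G_i$ equal to one abelian variety $A$, and let
$S_r(k;A)$ be the largest quotient in which the symbols $\{a_1,\dots,a_r\}_{L/k}$
do not depend on the order of their entries. Put $S_0(k;A)=\Z$. Following work of
Raskind and Spiess \cite{RS} on products of curves, Gazaki \cite{Gaz1} proved
that $S_r(k;A)$ computes the $r$-th graded piece of a filtration of $CH_0(A)$,
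away from the primes $p\leq r$.

This note gives a simpler proof of her theorem, over every field and with the
same explicit inverse. The graded piece is by definition a subgroup of
$S_r(k;A)$, and one polynomial identity shows that this subgroup contains
$r!\,S_r(k;A)$. The map from $S_r(k;A)$ back to the graded piece, whose
construction is the longest part of the original proof, is then just
multiplication by $r!$.

\subsection{Main Results}
The three statements below are due to Gazaki
\cite[Propositions 1.1, 1.2 and Theorem 1.3]{Gaz1}. We prove them in section
\ref{iso} without using any result of that paper.

\begin{prop}\label{phi-intro}
For each $r\geq1$, sending a closed point $P$ of $A$ to $\{P,\dots,P\}_{k(P)/k}$
defines a homomorphism $\Phi_r:CH_0(A)\to S_r(k;A)$.
\end{prop}

Let $\Phi_0$ be the degree, and let $F^r\subset CH_0(A)$ be the common kernel of
$\Phi_0,\dots,\Phi_{r-1}$. For a finite extension $L/k$ and $a\in A(L)$, let
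$[a]_{L/k}$ be the push-forward of $[\Spec L]$ along $a:\Spec L\to A$. For
$a_1,\dots,a_r\in A(L)$ put
\[
w_L(a_1,\dots,a_r)=\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}\,[a_I]_{L/k},
\qquad a_I=\sum_{i\in I}a_i .
\]

\begin{prop}\label{psi-intro}
For each $r\geq0$, the rule $\{a_1,\dots,a_r\}_{L/k}\mapsto w_L(a_1,\dots,a_r)$
defines a homomorphism $\Psi_r:S_r(k;A)\to F^r/F^{r+1}$, and
$\Phi_r\circ\Psi_r=r!$.
\end{prop}

\begin{thm}\label{main-intro}
For every abelian variety $A$ over a field $k$ and every $r\geq0$, the map
\[
\Phi_r:(F^r/F^{r+1})\otimes\Z[\tfrac1{r!}]\longrightarrow
S_r(k;A)\otimes\Z[\tfrac1{r!}]
\]
is an isomorphism, and its inverse is $\frac1{r!}\Psi_r$. The subgroup $F^2$
equals the kernel of the Albanese map of $A$.
\end{thm}

\subsection{Complements}
In section \ref{props} we show that the cokernel of
$\Phi_r:F^r/F^{r+1}\to S_r(k;A)$ can have exponent exactly $r!$. So every prime
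$p\leq r$ has to be inverted in Theorem \ref{main-intro}. That section plays no
part in the proof of the theorem.

\subsection{Earlier Proofs}
In \cite{Gaz1}, the map $\Psi_r$ is first defined on tuples of points and then
carried through the presentation of $S_r(k;A)$. This begins with an auxiliary
filtration $G^r$, which is shown to lie in $F^r$ by comparing the maps $\Phi_j$
with their analogues over finite extensions (Proposition 3.3 there). Then
multilinearity, the projection formula, Weil reciprocity and symmetry are
verified in turn, and $\Phi_r\circ\Psi_r$ is found by a counting argument
(Proposition 3.4 and Lemma 3.5 there). The later extensions to semiabelian
varieties \cite{Gaz2}, to higher Chow groups \cite{Kak} and to products with
curves \cite{Jak} keep this plan. Our proof has no auxiliary filtration, uses no
$K$-groups over extensions of $k$, and verifies no relation for $\Psi_r$.

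Several ingredients are not new. The construction of $\Phi_r$ and the
identification of $F^2$ are Gazaki's arguments in lighter notation. She also uses
the injectivity of $\Phi_r$ on $F^r/F^{r+1}$ to verify one of the relations, the
projection formula, as does Kakinoki, and her proof ends with the inclusion of
$r!\,S_r(k;A)$ in the image. Our observation is that this inclusion can be proved
first, and that it makes the construction of $\Psi_r$ unnecessary. The identity
\eqref{polar} which gives it is the classical polarization formula of Mazur and
Orlicz \cite{MO} (see also \cite{Tho}), and its derivation from the exponential
series is well known.

\subsection{Notation}
The letters $E$ and $L$ denote finite extensions of $k$. A $k$-embedding
$E\subset L$ gives maps $\res_{L/E}:A(E)\to A(L)$ and $\Tr_{L/E}:A(L)\to A(E)$.
Traces are transitive, and $\Tr_{L/E}\circ\res_{L/E}=[L:E]$. A closed point $P$
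of $A$ is also regarded as an element of $A(k(P))$.

A \emph{curve} is a normal integral proper $k$-scheme of dimension one; it need
not be smooth or geometrically connected. If $x:C\to A$ is a $k$-morphism from a
curve and $v\in C$ is a closed point, then $x(v)\in A(k(v))$ is the restriction
of $x$ to $\Spec k(v)$.

\section{Review of Definitions}

\subsection{Zero-cycles and the Albanese map}
If $a\in A(L)$ has image the closed point $P$, then $[a]_{L/k}=[L:k(P)]\,[P]$.
This is the cycle written $\Tr_{L/k}([a]_L)$ in \cite{Gaz1}. The group $CH_0(A)$
is the quotient of the group $Z_0(A)$ of zero-cycles by the subgroup generated by
the cycles
\begin{equation}\label{rat}
x_*\dv(f)=\sum_{v\in C}\ord_v(f)\,[x(v)]_{k(v)/k},
\end{equation}
where $C$ is a curve, $x:C\to A$ is a $k$-morphism and $f\in k(C)^\times$
\cite[\S1.3, \S1.4]{Ful}.

Define $\alb:Z_0(A)\to A(k)$ by $[P]\mapsto\Tr_{k(P)/k}(P)$, so that
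$\alb([a]_{L/k})=\Tr_{L/k}(a)$. It is classical that $\alb$ factors through
$CH_0(A)$: over $\overline k$ it adds up the points of a cycle, and every
morphism $\mathbb{P}^1\to A$ is constant (cf.\ \cite[Example 1.6.3]{Ful}). The
Albanese map of $A$ is the restriction of $\alb$ to classes of degree zero.

\subsection{The group $S_r(k;A)$}
Let $\Sym A(L)=\bigoplus_{r\geq0}\Sym^rA(L)$ be the symmetric algebra of the
$\Z$-module $A(L)$. It is a commutative ring. For $r\geq1$, the group $S_r(k;A)$
is the quotient of $\bigoplus_L\Sym^rA(L)$ by the following relations, in which
$\{\xi\}_{L/k}$ denotes the class of $\xi\in\Sym^rA(L)$.
\begin{enumerate}
\item[(P)] \emph{Projection formula.} For $E\subset L$, $a\in A(L)$ and
$\eta\in\Sym^{r-1}A(E)$,
\[
\{a\cdot\res_{L/E}(\eta)\}_{L/k}=\{\Tr_{L/E}(a)\cdot\eta\}_{E/k}.
\]
\item[(W)] \emph{Weil reciprocity.} For a curve $C$, $k$-morphisms
$x_1,\dots,x_r:C\to A$ and $f\in k(C)^\times$,
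\[
\sum_{v\in C}\ord_v(f)\,\{x_1(v)\cdots x_r(v)\}_{k(v)/k}=0 .
\]
\end{enumerate}
Thus $\{a_1\cdots a_r\}_{L/k}$ is the symbol $\{a_1,\dots,a_r\}_{L/k}$. For $r=0$
and $m\in\Sym^0A(L)=\Z$, we set $\{m\}_{L/k}=m[L:k]\in S_0(k;A)$.

This is the definition of \cite[\S2.2]{Gaz1}, with symmetry imposed first. There
(W) is phrased for a function field $K/k$ in one variable. If $C$ is the curve
with function field $K$, then the places of $K/k$ are the closed points of $C$,
the elements of $A(K)$ are the $k$-morphisms $x:C\to A$, and the specialization
of $x$ at $v$ is $x(v)$.

\section{The Canonical Isomorphisms}\label{iso}
We state Proposition \ref{phi-intro} for all $L$-valued points, which is the form
in which it will be used.

\begin{prop}\label{phi}
For each $r\geq0$ there is a unique homomorphism $\Phi_r:CH_0(A)\to S_r(k;A)$
such that
\begin{equation}\label{power}
\Phi_r([a]_{L/k})=\{a^r\}_{L/k}\qquad\text{for all $L$ and all $a\in A(L)$.}
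\end{equation}
\end{prop}

\begin{proof}
For $r=0$ this is the degree. For $r\geq1$ we have to define $\Phi_r$ on $Z_0(A)$
by $[P]\mapsto\{P^r\}_{k(P)/k}$. Let $a\in A(L)$ have image $P$, and put
$E=k(P)$. Then $a=\res_{L/E}(P)$, so (P) gives
\[
\{a^r\}_{L/k}=\{\Tr_{L/E}(a)\cdot P^{r-1}\}_{E/k}=[L:E]\,\{P^r\}_{E/k}.
\]
This is \eqref{power} on the level of cycles. Hence $\Phi_r$ sends the cycle
\eqref{rat} to the left side of (W) with $x_1=\dots=x_r=x$, which is zero.
\end{proof}

\begin{defn}\label{fil}
Put $F^0=CH_0(A)$ and $F^{r+1}=F^r\cap\ker\Phi_r$ for $r\geq0$.
\end{defn}

\begin{prop}\label{psi}
For each $r\geq0$ the cycles $w_L(a_1,\dots,a_r)$ lie in $F^r$, and there is a
homomorphism $\Psi_r:S_r(k;A)\to F^r/F^{r+1}$ sending $\{a_1\cdots a_r\}_{L/k}$
to the class of $w_L(a_1,\dots,a_r)$. Both $\Phi_r\circ\Psi_r$ and
$\Psi_r\circ\Phi_r$ are multiplication by $r!$.
\end{prop}

\begin{proof}
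Write $X_I=\sum_{i\in I}X_i$ for $I\subset\{1,\dots,r\}$. In
$\Q[[X_1,\dots,X_r]]$ we have
\[
\sum_I(-1)^{r-|I|}e^{X_I}=\prod_{i=1}^r(e^{X_i}-1)
=X_1\cdots X_r+(\text{terms of degree}>r).
\]
Taking the part of degree $j$ and multiplying by $j!$, we get
\begin{equation}\label{polar}
\sum_I(-1)^{r-|I|}X_I^{\,j}=
\begin{cases}0&\text{if }0\leq j<r,\\ r!\,X_1\cdots X_r&\text{if }j=r.\end{cases}
\end{equation}
This is an identity in $\Z[X_1,\dots,X_r]$, so we may substitute $X_i=a_i$ in the
commutative ring $\Sym A(L)$. By \eqref{power}, applying $\{\ \}_{L/k}$ turns the
left side into $\Phi_j(w_L(a_1,\dots,a_r))$. Therefore
\begin{equation}\label{key}
w_L(a_1,\dots,a_r)\in F^r\qquad\text{and}\qquad
\Phi_r(w_L(a_1,\dots,a_r))=r!\,\{a_1\cdots a_r\}_{L/k}.
\end{equation}

By Definition \ref{fil}, $\Phi_r$ identifies $F^r/F^{r+1}$ with a subgroup of
$S_r(k;A)$. Since the symbols generate $S_r(k;A)$, \eqref{key} shows that under
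this identification
\[
r!\,S_r(k;A)\ \subset\ F^r/F^{r+1}\ \subset\ S_r(k;A).
\]
Define $\Psi_r:S_r(k;A)\to F^r/F^{r+1}$ to be multiplication by $r!$. By
\eqref{key} it has the required value on symbols. As $\Phi_r$ is now the
inclusion, both composites are multiplication by $r!$.
\end{proof}

\begin{thm}\label{main}
For each $r\geq0$, the maps $\Phi_r$ and $\frac1{r!}\Psi_r$ are mutually inverse
isomorphisms between $(F^r/F^{r+1})\otimes\Z[\frac1{r!}]$ and
$S_r(k;A)\otimes\Z[\frac1{r!}]$. The subgroup $F^2$ equals the kernel of the
Albanese map of $A$.
\end{thm}

\begin{proof}
The first assertion is immediate from Proposition \ref{psi}. For the second,
consider the map $\bigoplus_LA(L)\to A(k)$ given by the traces $\Tr_{L/k}$. It
respects (P) by transitivity, and it sends the sum in (W) to
$\alb(x_{1*}\dv(f))=0$. So it induces $\tau:S_1(k;A)\to A(k)$, and
$\tau\circ\Phi_1=\alb$. By (P) we have $s=\{\tau(s)\}_{k/k}$ for every
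$s\in S_1(k;A)$, so $\tau$ is injective. Hence
$F^2=\ker\Phi_0\cap\ker\Phi_1=\ker(\deg)\cap\ker(\alb)$.
\end{proof}

\section{Integral Properties of the Filtration}\label{props}
The factor $r!$ entered through \eqref{polar}. We now show that no other argument
can reduce it.

\begin{prop}\label{sharp}
For each $r\geq2$ there is an abelian variety $A$ over
$k=\C((t_1))\cdots((t_r))$ such that $S_r(k;A)/\Phi_r(F^r)$ has exponent exactly
$r!$.
\end{prop}

\begin{proof}
Put $n=r!$ and fix an isomorphism $\mu_n\simeq\Z/n$. Let $A_i$ be the Tate curve
with parameter $t_i^n$ over $k_i=\C((t_i))\subset k$. Thus
$A_i(\overline{k_i})\simeq\overline{k_i}^{\times}/t_i^{n\Z}$ as Galois modules
\cite{Tate}. Let $b_i\in A_i(k_i)$ be the class of $t_i$, so that
$A_i[n]=\mu_n\times\langle b_i\rangle$. Let $A=A_1\times\dots\times A_r$ over
$k$, and let $\chi_i:A[n]\to A_i[n]\to\mu_n\simeq\Z/n$ be the projection.

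Write $\delta:A(L)\to H^1(L,A[n])$ for the Kummer map, and put
$\delta_i=\chi_{i*}\circ\delta$. The class of $t_i^{1/n}$ is an $n$-th division
point of $b_i$. So $\delta_i(b_i)$ is the Kummer class $(t_i)\in H^1(k,\Z/n)$,
while $\delta_i(b_j)=0$ for $j\neq i$.

By \cite[Proposition 1.5]{Som}, the rule
$\{a_1,\dots,a_r\}_{L/k}\mapsto\Cor_{L/k}(\delta a_1\cup\dots\cup\delta a_r)$
defines a homomorphism $K(k;A,\dots,A)\to H^r(k,A[n]^{\otimes r})$. Compose it
with the map on cohomology induced by
$y_1\otimes\dots\otimes y_r\mapsto\det(\chi_i(y_j))$. Since classes of degree one
anticommute, the result is
\[
h(\{a_1,\dots,a_r\}_{L/k})=\Cor_{L/k}\Big(\sum_{\sigma}
\delta_1(a_{\sigma(1)})\cup\dots\cup\delta_r(a_{\sigma(r)})\Big)\in H^r(k,\Z/n),
\]
where $\sigma$ runs over the permutations of $\{1,\dots,r\}$. This expression is
symmetric, so $h$ factors through $S_r(k;A)$. When all the $a_i$ coincide, the
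sum has $n$ equal terms, so $h\circ\Phi_r=0$. On the other hand,
$h(\{b_1,\dots,b_r\}_{k/k})=(t_1)\cup\dots\cup(t_r)$. This class has order $n$,
because taking residues at $t_r,\dots,t_1$ in turn sends it to $\pm1\in\Z/n$. So
the exponent is a multiple of $n$, and it divides $n$ by Proposition \ref{psi}.
\end{proof}

\begin{rem}
The same factor affects one of the $p$-adic statements in the arXiv version of
\cite{Gaz1}. By \eqref{key}, $w_k(a,b)\in F^3$ whenever $2a=0$. Let $k=\Q_p$ with
$p$ odd, let $u\in\Z_p^\times$ be a non-square, and let $B$ be the elliptic curve
$y^2=x(x-u)(x-p)$ with origin $O$. On $A=B\times B$ take the $2$-torsion points
$a=((u,0),O)$ and $b=(O,(p,0))$.

The divisor of $x$ is divisible by $2$, so $x$ defines a class in
$H^1(B,\mu_2)$. This class is trivial at $O$, where $x\cdot(x/y)^2$ has value
$1$. The cup product of its two pull-backs to $A$ gives an element of $Br(A)$
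which vanishes at $0$, $a$ and $b$, and whose value at $a+b$ is the non-split
quaternion algebra $(u,p)$. It therefore pairs nontrivially with
$w_k(a,b)\in F^3$. So the first assertion of Theorem 1.5 of that version, that
$F^3$ is orthogonal to $Br(A)$, does not hold integrally. This example says
nothing against the statements made there after inverting $2$.
\end{rem}

\end{document}
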